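\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand\abs[1]{\left|#1\right|}
\newcommand\norm[1]{\left\lVert#1\right\rVert}
\newcommand\inner[1]{\left\langle #1\right\rangle}
\newcommand{\nN}{\mathbf{n}}
\newcommand{\xX}{\mathbf{x}}
\newcommand{\hH}{\mathbf{H}}
\newcommand{\fF}{\mathbf{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wt}{e^{|\xX|^2/4}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Rm}{Rm}
\numberwithin{equation}{section}

\title[Ancient Rescaled MCF by Power Series]{A Power Series Construction of Ancient Rescaled Mean Curvature Flows}
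\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L.~Chen's theorem that an asymptotically conical self-expander of index $I$ is the backward limit of an $I$-parameter family of ancient rescaled mean curvature flows. The flows are read off from a convergent power series in $I$ variables, whose coefficients solve linear elliptic equations on the self-expander. One energy estimate replaces the linear parabolic problem, the global Schauder estimates and the contraction mapping. The same series gives a short proof of uniqueness for flows coming out of generic cones.
\end{abstract}
\maketitle

\section{Introduction}

Let $\{\Sigma_t\}$, $t>0$, be a \textit{mean curvature flow} (MCF) of properly embedded hypersurfaces in $\R^{n+1}$. Setting $s=\log t$ and $\tilde\Sigma_s=t^{-1/2}\Sigma_t$ turns it into a \textit{rescaled mean curvature flow} (RMCF), that is, a solution of
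\begin{equation}\label{rmcf}
\left(\frac{\partial \xX}{\partial s}\right)^\perp=\hH_{\tilde\Sigma_s}-\frac{\xX^\perp}{2}.
\end{equation}
A hypersurface $\Sigma$ with $\hH_\Sigma=\xX^\perp/2$ does not move under \eqref{rmcf} and is called a \textit{self-expander}. Let $\cC$ be a cone that is smooth away from the origin. We call $\Sigma$ \textit{asymptotic} to $\cC$ if $\rho\Sigma\to\cC$ in $C^\infty_\loc(\R^{n+1}\setminus\{0\})$, with multiplicity one, as $\rho\to0^+$. The MCF $\Sigma_t=\sqrt t\,\Sigma$ then \textit{comes out of} $\cC$, meaning that
\begin{equation}\label{out}
\lim_{t\to0}\cH^n\llcorner\Sigma_t=\cH^n\llcorner\cC .
\end{equation}

A cone can have many evolutions. Angenent--Ilmanen--Chopp \cite{AIC} computed distinct self-expanders with a common cone, and Bernstein--Chen--Wang \cite{BCW} constructed monotone weak RMCFs running from an unstable self-expander to a stable one. Following L.~Chen \cite{Chen}, we call an ancient RMCF \textit{tame} if
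\begin{equation}\label{tame}
\lim_{s\to-\infty}\tilde\Sigma_s=\Sigma\quad\text{in }C^\infty_\loc(\R^{n+1})
\end{equation}
for an asymptotically conical self-expander $\Sigma$. The main theorem of \cite{Chen} produces one parameter of such flows for each unstable direction of $\Sigma$. The purpose of this article is to prove it more simply (see Section~\ref{prelim} for the terminology).

\begin{thm}[cf.\ Theorem 1.1 of \cite{Chen}]\label{main}
Let $\Sigma$ be a smooth self-expander of index $I\ge1$ asymptotic to a smooth cone $\cC\subset\R^{n+1}$. There are $\eps>0$ and pairwise distinct smooth RMCFs $\{\tilde\Sigma^a_s\}_{s\in(-\infty,0]}$, indexed by $a\in\R^I$ with $\abs a<\eps$, all of which satisfy \eqref{tame}. The corresponding smooth MCFs come out of $\cC$.
\end{thm}

The flows we obtain are entire normal graphs over $\Sigma$. They depend real analytically on $a$, and only the one with $a=0$ is static.

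The proof in \cite{Chen} follows the scheme used by Choi--Mantoulidis \cite{CM} on closed manifolds. It first solves an inhomogeneous parabolic equation on $\Sigma\times(-\infty,0]$ in a weighted $L^2$ space. It then proves global Schauder estimates, passing to the unrescaled flow to handle the unbounded drift, and finally runs a contraction mapping in H\"older spaces. There are related constructions for self-shrinkers \cite{CCMS} and for noncompact minimal hypersurfaces \cite{Han,CHL}. The recent works of Deruelle--Ozuch--Schulze \cite{DOS} on expanding Ricci solitons and of J.~Chen \cite{JChen} on flows out of conical singularities also combine a weighted $L^2$ theory with pointwise parabolic estimates.

We look instead for the $I$-dimensional manifold swept out by the flows, written as a power series $V(z)=\sum V_\alpha z^\alpha$ whose coefficients are functions on $\Sigma$. On this manifold \eqref{rmcf} is an ODE in $\R^I$. The series converges for three reasons.
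\begin{enumerate}
\item The unbounded drift enters the equation for a normal graph only linearly. The rest of the equation is a rational expression with bounded coefficients.
\item The weight $\wt$ is at least $1$, so the weighted Sobolev spaces of high order are algebras. A single scale of spaces therefore serves both the spectral theory and the nonlinearity.
\item The elliptic operator that determines $V_\alpha$ is positive on the complement of the unstable directions, so resonances and Jacobi fields cause no trouble. Its inverse gains either two derivatives or a factor $\abs\alpha$, and these are exactly the losses in the nonlinear terms.
\end{enumerate}
Parabolic theory enters the proof only through the local fact that classical solutions are smooth.

Expanding an invariant manifold in a power series and proving convergence by majorants is classical, going back to Poincar\'e and Lyapunov. Its modern form is the parameterization method of Cabr\'e--Fontich--de la Llave \cite{CFL}. For parabolic equations, such series have been used to compute unstable manifolds by Mireles James--Reinhardt \cite{MR} and by Gonzalez--Mireles James--Tuncer \cite{GMT}, who likewise find the coefficients from a recursion of elliptic problems. Our contribution is to show that, by (1)--(3), the method applies directly to the present quasilinear and noncompact problem.

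The series also yields the uniqueness theorem of \cite{Chen}, with no use of the relative expander entropy or the Merle--Zaag lemma. The hypothesis on $\Sigma$ below holds by definition when $\cC$ is generic.

\begin{thm}[cf.\ Theorem 1.2 of \cite{Chen}]\label{unique}
Let $\Sigma$ be a smooth self-expander asymptotic to a smooth cone $\cC$, with no nontrivial Jacobi field. Let $\{\tilde\Sigma_s\}_{s<0}$ be a smooth RMCF satisfying \eqref{tame} whose MCF comes out of $\cC$. Then, after a time translation, it agrees on $(-\infty,0]$ with the static flow of $\Sigma$ or, if $\Sigma$ is unstable, with one of the flows of Theorem~\ref{main}.
\end{thm}

\begin{rem}
In \cite{Chen}, condition \eqref{out} is regarded as a consequence of \eqref{tame}. It has to be assumed separately. A large round sphere passing through the origin at $t=0$ gives a nonstatic RMCF whose backward limit is a hyperplane, which is strictly stable.
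\end{rem}

Section~\ref{prelim} sets up the function spaces and the graphical equation, and Section~\ref{existence} proves Theorem~\ref{main}. Section~\ref{uniqueness}, which is not needed for existence, proves Theorem~\ref{unique}.

\section{Preliminaries}\label{prelim}

\subsection{Notations}
Fix a smooth self-expander $\Sigma$ asymptotic to $\cC$, with unit normal $\nN$, connection $\nabla$ and shape operator $A=D\nN$. Constants $C$ depend only on $\Sigma$ and on the number of derivatives involved. Smooth convergence to the cone gives
\begin{equation}\label{curv}
\abs{\nabla^jA}\le C(1+\abs\xX)^{-1-j},\qquad \cH^n(\Sigma\cap B_R)\le CR^n .
\end{equation}
It also gives $\delta_0>0$ such that $(p,h)\mapsto\xX(p)+h\nN(p)$ embeds $\Sigma\times(-\delta_0,\delta_0)$. Hence, if $\abs v<\delta_0$, the normal graph $\Sigma_v$, parametrized by $\fF=\xX+v\nN$, is properly embedded and determines $v$.

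A tensor field is \textit{$C^\infty$-bounded} if it and each of its covariant derivatives are bounded. The self-expander equation reads $\xX\cdot\nN=-2\tr A$, so $\nabla\xX^\top=\Id+2(\tr A)A$. By \eqref{curv}, the fields $A$, $\nabla\xX^\top$ and $A\xX^\top$ are $C^\infty$-bounded.

\subsection{Function spaces}
For tensor fields on $\Sigma$ put
\[
\inner{T,T'}=\int_\Sigma T\cdot T'\,\wt\,d\cH^n,\qquad \norm T_k^2=\sum_{j=0}^k\inner{\nabla^jT,\nabla^jT}.
\]
Let $W^k$ be the corresponding Sobolev space and $W^\infty=\bigcap_kW^k$. Fix cutoff functions $0\le\chi_R\le1$, equal to $1$ on $B_R$, supported in $B_{2R}$ and with $\abs{\nabla\chi_R}\le C/R$. They show that smooth compactly supported fields are dense in $W^1$.

By \eqref{curv}, $\Sigma$ is covered by graphs over balls of a fixed radius, with uniform bounds on all derivatives. As the weight is at least $1$, the Euclidean Sobolev inequality gives
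\begin{equation}\label{sobolev}
\norm T_{C^j}\le C\norm T_k\qquad\text{for }k>j+n/2.
\end{equation}
It follows that
\begin{equation}\label{algebra}
\norm{T\otimes T'}_k\le C\norm T_k\norm{T'}_k\qquad\text{for }k>n.
\end{equation}
Indeed, in each term of the Leibniz rule one factor carries at most $k/2$ derivatives, and \eqref{sobolev} bounds that factor pointwise.

The self-expander equation gives $\Div(\wt\xX^\top)=(n+\frac12\abs\xX^2)\wt$. Integrating this against $\abs T^2$, with $T$ compactly supported, we get $\frac12\norm{\abs\xX T}_0^2\le-2\inner{T,\nabla_{\xX^\top}T}$. Thus
\begin{equation}\label{hardy}
\norm{\abs\xX T}_0\le4\norm{\nabla T}_0\qquad\text{for all }T\in W^1.
\end{equation}

\subsection{Self-expanders}
The stability operator of $\Sigma$ is
\[
L=\mathcal L+\abs A^2-\tfrac12,\qquad\text{where }\mathcal L=\Delta+\tfrac12\nabla_{\xX^\top}.
\]
We let $\mathcal L$ act on tensor fields as well. It satisfies $\inner{\mathcal LT,T'}=-\inner{\nabla T,\nabla T'}$ when $T'$ has compact support. The \textit{index} $I$ is the largest dimension of a space of compactly supported $C^2$ functions on which the form
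\[
\mathcal B(f)=\norm{\nabla f}_0^2+\inner{(\tfrac12-\abs A^2)f,f}
\]
is negative definite. By \eqref{hardy} and Rellich's theorem, $W^1$ embeds compactly in $W^0$. So $W^0$ has an orthonormal basis of eigenfunctions $\phi_i\in W^1$, with $-L\phi_i=\lambda_i\phi_i$ and $\lambda_i\to\infty$, a fact due to Bernstein--Wang \cite{BW}. By density and the min-max principle,
\[
\lambda_1\le\dots\le\lambda_I<0\le\lambda_{I+1}\le\cdots .
\]
A \textit{Jacobi field} is an element of the kernel of $L$ in $W^1$. We write $\mu_i=-\lambda_i>0$ for $i\le I$, and $\mu=(\mu_1,\dots,\mu_I)$. The space of functions in $W^\infty$ orthogonal to $\phi_1,\dots,\phi_I$ is denoted by $W^\infty_\perp$.

A \textit{differential polynomial} in $v$ is a finite sum of complete contractions of terms $T\otimes\nabla^{i_1}v\otimes\dots\otimes\nabla^{i_m}v$, where $T$ is $C^\infty$-bounded and $0\le i_1,\dots,i_m\le2$. The number $m$ is the degree of the term.

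\begin{lem}\label{graph}
A family of graphs $\Sigma_{v(\cdot,s)}$ with $\abs v<\delta_0$ is a RMCF if and only if
\begin{equation}\label{pde}
\partial_sv=Lv+Q(v),\qquad Q(v)=\frac{P_2(v)}{1-P_1(v)},
\end{equation}
where $P_j$ is a fixed differential polynomial whose terms all have degree at least $j$. This equation is quasilinear and parabolic.
\end{lem}

\begin{proof}
In an orthonormal frame $\{e_i\}$ we have $\nabla_i\fF=(\Id+vA)e_i+v_i\nN$. So the induced metric is $g=(\Id+vA)^2+\nabla v\otimes\nabla v$, and a normal vector is
\[
\mathbf N=\nN-Y,\qquad Y=(\Id+vA)^{-1}\nabla v=\nabla v-vAY .
\]
We do not normalize $\mathbf N$, which avoids square roots. Since $\nN\cdot\mathbf N=1$, equation \eqref{rmcf} is equivalent to $\partial_sv=(g^{ij}\nabla^2_{ij}\fF-\frac12\fF)\cdot\mathbf N$, that is, to
\begin{align*}
\partial_sv={}&g^{ij}\Big(v_{ij}-A_{ij}-v(A^2)_{ij}-\big(2v_iAe_j+v(\nabla_iA)e_j\big)\cdot Y\Big)\\
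&+\tr A-\tfrac12v-\tfrac12v\,(A\xX^\top)\cdot Y+\tfrac12\xX\cdot\nabla v .
\end{align*}
To first order $g^{ij}=\delta_{ij}-2vA_{ij}$. Hence the right hand side vanishes at $v=0$ and has linear part $Lv$. Subtracting $Lv$ removes $\frac12\xX\cdot\nabla v$, the only term with an unbounded coefficient. By Cramer's rule, the remainder $Q(v)$ becomes a differential polynomial $P_2(v)$ when multiplied by $1-P_1(v):=\det g\,\det(\Id+vA)$. Like $Q$, it has no constant or linear part.
\end{proof}

\section{Existence of tame ancient flows}\label{existence}

We begin with the only estimate for a differential equation that the construction needs.

\begin{prop}\label{energy}
Let $\kappa\ge0$ and $h\in W^\infty$, and let $f\in W^1$ be a weak solution of $(\kappa-L)f=h$. Then $f\in W^\infty$, and for every $k\ge0$,
\[
\kappa\norm f_k+\norm f_{k+2}\le C(\norm h_k+\norm f_0),
\]
with $C$ independent of $\kappa$.
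\end{prop}

\begin{proof}
By local elliptic regularity $f$ is smooth. For any tensor field $T$, the Ricci identity gives
\[
\nabla\mathcal LT-\mathcal L\nabla T=\Rm*\nabla T+\nabla\xX^\top*\nabla T+\nabla\Rm*T+\Rm(\xX^\top,\cdot)*T,
\]
where $*$ denotes a linear combination of contractions. The coefficients are $C^\infty$-bounded, because the Gauss equation gives $\Rm=A*A$ and $\Rm(\xX^\top,\cdot)=A*A\xX^\top$. Differentiating the equation $j$ times therefore yields
\[
(\kappa-\mathcal L)\nabla^jf=\nabla^jh+E_j,\qquad\abs{E_j}\le C\sum_{i\le j}\abs{\nabla^if}.
\]
Pairing with $\chi_R^2\nabla^jf$, we find
\[
\kappa\norm{\chi_R\nabla^jf}_0^2+\norm{\nabla(\chi_R\nabla^jf)}_0^2=\inner{\nabla^jh+E_j,\chi_R^2\nabla^jf}+\norm{\nabla\chi_R\otimes\nabla^jf}_0^2 .
\]
If $f\in W^j$, we may let $R\to\infty$ to get
\begin{equation}\label{step}
\kappa\norm{\nabla^jf}_0^2+\norm{\nabla^{j+1}f}_0^2\le\inner{\nabla^jh,\nabla^jf}+C\norm f_j^2 .
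\end{equation}
By induction, $f\in W^\infty$ and \eqref{step} holds for all $j\ge0$.

For $j=0$, \eqref{step} gives $\norm f_1\le C(\norm h_0+\norm f_0)$. For $j\ge1$, an integration by parts and \eqref{hardy} show that
\[
\inner{\nabla^jh,\nabla^jf}\le C\norm h_{j-1}\left(\norm{\nabla^{j+1}f}_0+\norm{\abs\xX\nabla^jf}_0\right)\le C\norm h_{j-1}\norm{\nabla^{j+1}f}_0,
\]
so \eqref{step} gives $\norm f_{j+1}\le C(\norm h_{j-1}+\norm f_j)$. Taking $j=1,\dots,k+1$ proves the bound for $\norm f_{k+2}$. Finally, summing \eqref{step} over $j\le k$ gives $\kappa\norm f_k\le\norm h_k+C\norm f_k$.
\end{proof}

In particular $\phi_1,\dots,\phi_I\in W^\infty$. Now let $\alpha=(\alpha_1,\dots,\alpha_I)$ be a nonzero multi-index, so that $\mu\cdot\alpha\ge\mu_I\abs\alpha>0$. For $h\in W_\perp^\infty$ define
\[
S_\alpha h=\sum_{i>I}\frac{\inner{h,\phi_i}}{\mu\cdot\alpha+\lambda_i}\,\phi_i .
\]
Since $\lambda_i\ge0$ for $i>I$, this series converges in $W^1$ to a solution of $(\mu\cdot\alpha-L)f=h$ with $\norm f_0\le\norm h_0/\mu_I$. By Proposition~\ref{energy}, $S_\alpha$ maps $W_\perp^\infty$ to itself, and
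\begin{equation}\label{resolvent}
\abs\alpha\norm{S_\alpha h}_k+\norm{S_\alpha h}_{k+2}\le C\norm h_k,
\end{equation}
with $C$ independent of $\alpha$.

We will find solutions of \eqref{pde} in the form $v(\cdot,s)=V(z(s))$, where $z\in\R^I$ has components $z_i=\inner{v,\phi_i}$. Projecting \eqref{pde} onto $\phi_i$ leads to the ODE
\begin{equation}\label{ode}
z_i'=\mu_iz_i+\inner{Q(V(z)),\phi_i},\qquad i=1,\dots,I.
\end{equation}
Write $\partial_i=\partial/\partial z_i$. By the chain rule, $V$ sends solutions of \eqref{ode} to solutions of \eqref{pde} provided that
\begin{equation}\label{invariance}
\sum_{i=1}^I\big(\mu_iz_i+\inner{Q(V),\phi_i}\big)\,\partial_iV=LV+Q(V).
\end{equation}

\begin{thm}\label{series}
There is a power series
\begin{equation}\label{form}
V(z)=\sum_{i=1}^Iz_i\phi_i+\sum_{\abs\alpha\ge2}V_\alpha z^\alpha,\qquad V_\alpha\in W_\perp^\infty,
\end{equation}
with the following property. For each $k>n$ there is $r_k>0$ such that, on $\{\abs z<r_k\}$, the series converges absolutely in $W^{k+2}$ and solves \eqref{invariance}.
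\end{thm}

\begin{proof}
We first solve \eqref{invariance} formally. For a formal series $V$ of the form \eqref{form}, set
\[
Q(V)=P_2(V)\sum_{m\ge0}P_1(V)^m,\qquad G(V)=Q(V)-\sum_{i=1}^I\inner{Q(V),\phi_i}\partial_iV .
\]
Both are formal series starting in degree $2$. Each of their coefficients is a finite sum of products, and so lies in $W^\infty$ by \eqref{algebra}. As $\inner{\partial_iV,\phi_j}=\delta_{ij}$ for $j\le I$, the coefficients $G(V)_\alpha$ lie in $W_\perp^\infty$.

Equation \eqref{invariance} holds in degree $1$, because $L\phi_i=\mu_i\phi_i$. In higher degrees it reads $(\mu\cdot\alpha-L)V_\alpha=G(V)_\alpha$. So, writing $\ell=\sum z_i\phi_i$, we need a fixed point of
\[
\Psi(V)=\ell+\sum_{\abs\alpha\ge2}S_\alpha\big(G(V)_\alpha\big)z^\alpha .
\]
Because $Q$ has no constant or linear part, the terms of $\Psi(V)$ of degree at most $d+1$ depend only on the terms of $V$ of degree at most $d$. Hence each coefficient of the iterates $\Psi^m(\ell)$ is eventually independent of $m$, and these eventual values form a fixed point.

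To prove convergence, fix $k>n$. For $r>0$ and a formal series $F=\sum F_\alpha z^\alpha$ put $[F]_k=\sum\norm{F_\alpha}_kr^{\abs\alpha}$. By \eqref{algebra}, $[F\otimes F']_k\le C[F]_k[F']_k$. Here and below, $C$ is independent of $r$. Let
\[
N(V)=[V]_{k+2}+r\sum_{i=1}^I[\partial_iV]_k=\sum_\alpha\big(\norm{V_\alpha}_{k+2}+\abs\alpha\norm{V_\alpha}_k\big)r^{\abs\alpha}.
\]
Then $N(\ell)=Kr$ for a constant $K$.

Suppose that $V$ has the form \eqref{form} and $N(V)\le2Kr$. If $r$ is small, then $[P_1(V)]_k\le Cr$ and $[P_2(V)]_k\le Cr^2$, and summing the geometric series gives $[Q(V)]_k\le Cr^2$. Moreover $\sum_i[\partial_iV]_k\le2K$, so
\[
[G(V)]_k\le(1+2K)[Q(V)]_k\le Cr^2 .
\]
By \eqref{resolvent},
\[
N(\Psi(V))\le Kr+C[G(V)]_k\le Kr+Cr^2\le2Kr
\]
once $r=r_k$ is small enough. Thus every iterate $\Psi^m(\ell)$ satisfies $N\le2Kr$, and so does the fixed point.

For $\abs z<r_k$, the series $V$ therefore converges absolutely in $W^{k+2}\subset C^2$, and $\partial_iV$ and $Q(V)$ converge absolutely in $W^k\subset C^0$. We may apply $L$ and multiply term by term, so the formal identity \eqref{invariance} holds pointwise.
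\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Theorem~\ref{series} with $k=n+1$, noting that $W^{n+3}\subset C^3$. The last term of \eqref{ode} is real analytic in $z$ and is $O(\abs z^2)$. Choose $\eps<r_{n+1}$ so small that, for $\abs z\le\eps$, we have $\abs{V(z)}<\delta_0$ and \eqref{ode} implies $z\cdot z'\ge\frac34\mu_I\abs z^2$. For $\abs a<\eps$, the solution of \eqref{ode} with $z(0)=a$ then exists on a neighborhood of $(-\infty,0]$, and
\begin{equation}\label{decay}
\abs{z(s)}\le\abs a\,e^{3\mu_Is/4}\qquad\text{for }s\le0 .
\end{equation}
Define
\[
v_a(\cdot,s)=V(z(s)),\qquad\tilde\Sigma_s^a=\Sigma_{v_a(\cdot,s)} .
\]

The map $(a,s)\mapsto v_a(\cdot,s)\in C^3(\Sigma)$ is real analytic, and $v_a$ solves \eqref{pde} by \eqref{invariance}. A solution of a smooth quasilinear parabolic equation is smooth as soon as $v$, $\nabla v$, $\nabla^2v$ and $\partial_sv$ are locally H\"older continuous \cite[Chapter 3]{Friedman}. So, by Lemma~\ref{graph}, $\tilde\Sigma_s^a$ is a smooth properly embedded RMCF. These flows are pairwise distinct, since $\inner{v_a(\cdot,0),\phi_i}=a_i$.

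The series $V$ does not depend on $k$, and by \eqref{decay} we have $\abs{z(s)}<r_k$ once $s$ is sufficiently negative. Hence, as $s\to-\infty$, $v_a(\cdot,s)\to0$ in every $W^k$, and so in every $C^j(\Sigma)$ by \eqref{sobolev}. This proves \eqref{tame}.

Finally, the MCF $\sqrt t\,\tilde\Sigma^a_{\log t}$, $0<t\le1$, is a normal graph over $\sqrt t\,\Sigma$. The graph map moves points by at most $\delta_0\sqrt t$, and its Jacobian tends to $1$ uniformly as $t\to0$. Since $\sqrt t\,\Sigma$ satisfies \eqref{out}, so does this flow.
\end{proof}

\begin{rem}
As in \cite{Chen}, the flows are quadratically close to solutions of the linearized equation. By \eqref{ode} and \eqref{decay},
\[
\abs{z_i(s)-a_ie^{\mu_is}}\le C\int_s^0e^{\mu_I(s-\sigma)}\abs{z(\sigma)}^2d\sigma\le C\abs a^2e^{\mu_Is}.
\]
Since $V(z)=\ell(z)+O(\abs z^2)$, this gives $\|v_a(\cdot,s)-\sum_ia_ie^{\mu_is}\phi_i\|_{n+3}\le C\abs a^2e^{\mu_Is}$.
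\end{rem}

\section{Uniqueness}\label{uniqueness}

Let $\tilde\Sigma_s$ be as in Theorem~\ref{unique} and let $\Sigma_t$ be its MCF. If $I=0$, we set $V=0$. We first use standard arguments to place the flow in our function spaces, and then compare it with $V$.

We need two facts about smooth proper MCFs $\Gamma_t$. The first is the localized monotonicity formula \cite[Chapter 4]{Ecker}. If
\[
\zeta_{y,\rho}=\big(1-\rho^{-2}(\abs{\xX-y}^2+2nt)\big)_+^3
\]
and $\Phi$ is an $n$-dimensional backward heat kernel, then $\int_{\Gamma_t}\zeta_{y,\rho}$ and $\int_{\Gamma_t}\zeta_{y,\rho}\Phi$ are nonincreasing in $t$. The second is White's regularity theorem \cite{White}. There are constants $\eta,C>0$, depending only on $n$, such that if the Gaussian density ratios of the flow in an open spacetime set $U$ are below $1+\eta$, then $\abs A\le C/d$ and the flow is a single graph at scale $d/C$. Here $d$ is the parabolic distance to $\partial U$. Bounds on higher derivatives follow by interior regularity.

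\begin{prop}[cf.\ Proposition 3.2 of \cite{Chen}]\label{entire}
For sufficiently negative $s$ we have $\tilde\Sigma_s=\Sigma_{v(\cdot,s)}$, where $v(\cdot,s)\to0$ in every $C^k(\Sigma)$ as $s\to-\infty$.
\end{prop}

\begin{proof}
It suffices to show that, for any $t_j\to0$ and $p_j\in\R^{n+1}$, the hypersurfaces $t_j^{-1/2}\Sigma_{t_j}-p_j$ and $\Sigma-p_j$ subconverge smoothly, with multiplicity one, to the same limit. For bounded $p_j$ this is \eqref{tame}. So assume that $\abs{p_j}\to\infty$ and that $\cC-p_j$ converges smoothly to $P$, which is a hyperplane or empty. Both hypersurfaces are time-one slices of smooth MCFs $\{\Gamma^j_t\}_{0<t<4}$ with initial measure $\cH^n\llcorner(\cC-p_j)$. We show that $\Gamma^j_1$ subconverges to $P$ for any such flows.

Fix a large $R$, and take $\rho$ so large that $\zeta_{0,\rho}\ge(1+\eta)^{-1/2}$ on $U=B_R\times(0,4)$. As $j\to\infty$, the initial value of $\int\zeta_{0,\rho}\Phi$ is at most $1+o(1)$, uniformly in $\Phi$. So White's theorem applies in $U$ for large $j$, and $\abs A\le Ct^{-1/2}$ on $B_{R/2}\times(0,1]$. As $R$ is arbitrary, $\Gamma^j_1$ subconverges smoothly, with multiplicity one, to a properly embedded hypersurface $\Gamma$, possibly empty.

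If $\bar B_\rho(y)$ misses $P$ and $\rho^2>2n$, the monotonicity of $\int\zeta_{y,\rho}$ shows that $\Gamma$ misses $B_{\sqrt{\rho^2-2n}}(y)$. These smaller balls cover $\R^{n+1}\setminus P$, so $\Gamma$ is either $P$ or empty. If $y\in P$ and $j$ is large, then $\Gamma^j_t$ meets $B_1(y)$ for small $t$. The speed bound $Ct^{-1/2}$ is integrable, so $\Gamma^j_1$ meets $B_C(y)$. Thus $\Gamma=P$.
\end{proof}

By Lemma~\ref{graph} and the fundamental theorem of calculus, functions $u,v$ that are small in $C^3$ satisfy
\begin{equation}\label{difference}
Q(v)-Q(u)=\mathcal E_{u,v}(v-u),
\end{equation}
where $\mathcal E_{u,v}$ is a linear second order operator whose coefficients have $C^1$ norm at most $C(\norm u_{C^3}+\norm v_{C^3})$.

\begin{prop}\label{gaussian}
For sufficiently negative $s$ we have $\abs v+\abs{\nabla v}+\abs{\nabla^2v}\le Ce^{-\abs\xX^2/6}$.
\end{prop}

\begin{proof}
After a time translation, $\delta=\sup_{s\le0}\norm{v(\cdot,s)}_{C^{20}}$ is as small as we wish. By \eqref{difference}, $\partial_sv=\mathcal Pv$ with $\mathcal P=L+\mathcal E_{0,v}$. Let $\psi_1=e^{-\abs\xX^2/5}$ and $\psi_2=e^{-s/8}\abs\xX^{1/4}$. Using $\abs{\xX^\top}^2=\abs\xX^2+O(1)$, we compute that, as $\abs\xX\to\infty$,
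\[
(\partial_s-\mathcal P)\psi_1\ge\big(\tfrac1{25}-C\delta-o(1)\big)\abs\xX^2\psi_1,\qquad(\partial_s-\mathcal P)\psi_2\ge\big(\tfrac14-C\delta-o(1)\big)\psi_2 .
\]
So both are strict supersolutions on some region $\{\abs\xX\ge R_0,\ s\le0\}$, on which the zeroth order coefficient of $\mathcal P$ is negative.

Choose $C$ with $\abs v\le C\psi_1$ for $\abs\xX\le R_0$. For $\theta>0$, the function $\pm v-C\psi_1-\theta\psi_2$ is negative on $\{\abs\xX=R_0\}$ and outside a compact subset of the region. By the maximum principle it is nowhere positive in the region. Letting $\theta\to0$ gives $\abs v\le C\psi_1$. Now apply the interpolation inequality $\norm v_{C^2}\le C\norm v_{C^0}^{9/10}\norm v_{C^{20}}^{1/10}$ on balls of a fixed radius, and note that $\frac9{50}>\frac16$.
\end{proof}

The last step is the classical argument that an invariant manifold of this kind attracts nearby solutions (cf.\ \cite{Carr}).

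\begin{proof}[Proof of Theorem~\ref{unique}]
By Proposition~\ref{gaussian} and \eqref{pde}, the fields $v$, $\nabla v$, $\nabla^2v$ and $\partial_sv$ are dominated by a fixed function in $W^0$. This justifies the differentiations and integrations by parts below. With Proposition~\ref{entire}, it also shows that $\norm v_0\to0$ as $s\to-\infty$.

For sufficiently negative $s$, put
\[
z_i=\inner{v,\phi_i}\ \ (i\le I),\qquad u=V(z),\qquad w=v-u,\qquad q=Q(v)-Q(u).
\]
Then $z_i'=\mu_iz_i+\inner{Q(u)+q,\phi_i}$, so \eqref{invariance} gives
\[
\partial_sw=Lw+q-\sum_{i=1}^I\inner{q,\phi_i}\partial_iV(z).
\]
The function $w$ is orthogonal to $\phi_1,\dots,\phi_I$, and $\lambda_{I+1}>0$ by hypothesis. Combining $\mathcal B(w)\ge\lambda_{I+1}\norm w_0^2$ with $\mathcal B(w)\ge\norm w_1^2-C\norm w_0^2$ gives $\mathcal B(w)\ge c\norm w_1^2$ for some $c>0$.

As $s\to-\infty$, both $u$ and $v$ tend to $0$ in $C^3$. So \eqref{difference}, one integration by parts and \eqref{hardy} give $\abs{\inner{q,f}}\le o(1)\norm w_1\norm f_1$ for all $f\in W^1$. Since $\partial_iV(z)$ stays bounded in $W^0$,
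\[
\frac12\frac d{ds}\norm w_0^2\le-(c-o(1))\norm w_1^2\le0
\]
on some interval $(-\infty,s_0]$. But $\norm w_0\to0$ as $s\to-\infty$, so $w=0$ on this interval. Hence $v=V(z)$ and $z$ solves \eqref{ode}. Decreasing $s_0$ so that $a=z(s_0)$ satisfies $\abs a<\eps$, we conclude that $v(\cdot,s+s_0)=v_a(\cdot,s)$ for $s\le0$. When $I=0$, this says that $v=0$.
\end{proof}

{\footnotesize
\begin{thebibliography}{CCMS20}

\bibitem[AIC95]{AIC}
S.~B. Angenent, T.~Ilmanen, and D.~L. Chopp.
\newblock A computed example of nonuniqueness of mean curvature flow in $\mathbb R^3$.
\newblock {\em Comm. Partial Differential Equations}, 20:1937--1958, 1995.

\bibitem[BCW24]{BCW}
J.~Bernstein, L.~Chen, and L.~Wang.
\newblock Existence of monotone Morse flow lines of the expander functional.
\newblock arXiv:2404.08541, 2024.

\bibitem[BW18]{BW}
J.~Bernstein and L.~Wang.
\newblock An integer degree for asymptotically conical self-expanders.
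\newblock arXiv:1807.06494, 2018.

\bibitem[Car81]{Carr}
J.~Carr.
\newblock {\em Applications of Centre Manifold Theory}.
\newblock Springer, New York, 1981.

\bibitem[CCMS20]{CCMS}
O.~Chodosh, K.~Choi, C.~Mantoulidis, and F.~Schulze.
\newblock Mean curvature flow with generic initial data.
\newblock arXiv:2003.14344, 2020.

\bibitem[CFL05]{CFL}
X.~Cabr\'e, E.~Fontich, and R.~de~la Llave.
\newblock The parameterization method for invariant manifolds III: overview and applications.
\newblock {\em J. Differential Equations}, 218:444--515, 2005.

\bibitem[Che22]{Chen}
L.~Chen.
\newblock On the existence and uniqueness of ancient rescaled mean curvature flows.
\newblock arXiv:2212.10798, 2022.

\bibitem[Che26]{JChen}
J.~Chen.
\newblock Genus increase in closed mean curvature flows.
\newblock arXiv:2610.35000, 2026.

\bibitem[CHL24]{CHL}
K.~Choi, J.~Huang, and T.~Lee.
\newblock Ancient mean curvature flows with finite total curvature.
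\newblock arXiv:2405.01062, 2024.

\bibitem[CM22]{CM}
K.~Choi and C.~Mantoulidis.
\newblock Ancient gradient flows of elliptic functionals and Morse index.
\newblock {\em Amer. J. Math.}, 144(2), 2022.

\bibitem[DOS26]{DOS}
A.~Deruelle, T.~Ozuch, and F.~Schulze.
\newblock Non self-similar solutions to the Ricci flow coming out of metric cones.
\newblock arXiv:2611.16976, 2026.

\bibitem[Eck04]{Ecker}
K.~Ecker.
\newblock {\em Regularity Theory for Mean Curvature Flow}.
\newblock Birkh\"auser, Boston, 2004.

\bibitem[Fri64]{Friedman}
A.~Friedman.
\newblock {\em Partial Differential Equations of Parabolic Type}.
\newblock Prentice-Hall, Englewood Cliffs, NJ, 1964.

\bibitem[GMT22]{GMT}
J.~Gonzalez, J.~D. Mireles~James, and N.~Tuncer.
\newblock Finite element approximation of invariant manifolds by the parameterization method.
\newblock arXiv:2203.03115, 2022.

\bibitem[Han23]{Han}
Y.~Han.
\newblock Ancient mean curvature flows from minimal hypersurfaces.
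\newblock arXiv:2311.15278, 2023.

\bibitem[MR16]{MR}
J.~D. Mireles~James and C.~Reinhardt.
\newblock Fourier--Taylor parameterization of unstable manifolds for parabolic partial differential equations: formalization, implementation, and rigorous validation.
\newblock arXiv:1601.00307, 2016.

\bibitem[Whi05]{White}
B.~White.
\newblock A local regularity theorem for mean curvature flow.
\newblock {\em Ann. of Math. (2)}, 161(3):1487--1519, 2005.

\end{thebibliography}}

\end{document}
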